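\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}

\title{Densities of maximal toric ball packings:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pelayo and Schmidt proved that a symplectic-toric manifold of dimension at least four with enough fixed points has small deformations realizing a whole interval of maximal toric packing densities, each of them uncountably often. They also proved that every density in $(0,1)$ occurs uncountably often. We give a short proof of both theorems. In place of the Brunn--Minkowski inequality and its equality case, it uses Euler's identity for homogeneous polynomials and the inequality $d\le d^2$ for integers, applied while moving one facet at the end of a longest edge of the momentum polytope.
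\end{abstract}

\section{Introduction and Main Result}

\subsection{Motivation}

How much does one learn about a manifold from the density of its best ball packing? For symplectic manifolds, packing densities have been studied since Gromov \cite{Gr} found the first obstructions to filling the whole volume. McDuff and Polterovich \cite{McPo} connected such obstructions with blowing up, and Biran \cite{Bi} showed that they disappear for large numbers of equal balls in a closed four-manifold with rational symplectic class.

This paper concerns the equivariant version of the problem, introduced by Pelayo \cite{Pe1,Pe2}. The manifold $(M^{2n},\sigma,\psi)$ is symplectic-toric, the embeddings respect the torus action $\psi$, and the radii are arbitrary. We write $\Omega(M)$ for the largest density of such a packing (see Definition \ref{packing}), and we assume throughout that $n\ge2$. Density one nearly determines the manifold:

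\begin{Theorem}[Pelayo \cite{Pe2}]\label{full}
Up to equivalence, the only $2n$-dimensional symplectic-toric manifolds with $\Omega=1$ are $\mathbb{CP}^n$ and, if $n=2$, the product of two copies of $\mathbb{CP}^1$ of equal area.
\end{Theorem}

Pelayo and Schmidt \cite{PS} showed that no other density behaves in this way. Later work has treated the continuity of $\Omega$ on moduli spaces \cite{FP}, the associated equivariant capacities \cite{FPP}, and explicit values for toric and semitoric polygons \cite{Du}. We know of no proof of the two theorems below other than the one in \cite{PS}.

\subsection{Main Results}

We reprove the following statements, which are Theorems 1.2 and 1.3 of \cite{PS}. Theorem \ref{full} is not used.

\begin{Theorem}\label{contrast}
For every $\tau\in(0,1)$ there are uncountably many pairwise inequivalent $2n$-dimensional symplectic-toric manifolds with $\Omega=\tau$.
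\end{Theorem}

\begin{Theorem}\label{main}
Let $(M^{2n},\sigma,\psi)$ be a symplectic-toric manifold with
\[
\chi(M)\ge\lfloor (n+2)/2\rfloor\cdot\lceil (n+2)/2\rceil+1,
\]
let $\delta=\Omega(M)$, and let $\epsilon>0$. There are a number $c>0$ and a family $\mathcal F$ of symplectic-toric manifolds, all equivariantly diffeomorphic to $M$, such that
\begin{itemize}
\item the volume of each member of $\mathcal F$ differs from that of $M$ by less than $\epsilon$;
\item for all $\tau\in(\delta-c,\delta)$, or else for all $\tau\in(\delta,\delta+c)$, the family $\mathcal F$ has uncountably many pairwise inequivalent members with $\Omega=\tau$.
\end{itemize}
The momentum polytopes of the members of $\mathcal F$ can be taken arbitrarily close to that of $M$.
\end{Theorem}

As in \cite{PS}, we deform $M$ by parallel displacements of the facets of its momentum polytope. The difficulty is to show that $\Omega$ does not stay constant. This is settled by the following:

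\begin{prop}\label{key}
Let $\Delta=\{y\in\R^n\mid\langle y,u_i\rangle+\lambda_i\ge0,\ 1\le i\le F\}$ be a Delzant polytope with primitive facet normals $u_i$. Suppose that $\Delta$ is not a simplex and that $\lambda_1,\dots,\lambda_F$ are linearly independent over $\Q$. Then there are arbitrarily small parallel displacements of a single facet which strictly increase $\Omega$.
\end{prop}

The density is a quotient of packed volume by total volume, and the idea of playing the second-order behavior of one against the other comes from \cite{PS}. There it is carried out by following the vertices of the polytope of all packings through a deformation, identifying the deformation with a Minkowski combination, and invoking the Brunn--Minkowski inequality with its equality case. None of these steps is needed here. We follow a single packing, and move a single facet at the end of an edge of greatest length $L$. The packed volume $Q$ and the total volume $W$ then satisfy
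\[
L\,Q''\ge(n-1)\,Q'\qquad\text{and}\qquad L\,W''<(n-1)\,W',
\]
so $Q/W$ is not at a local maximum. The first inequality comes from $d\le d^2$ for $d\in\Z$, and the second from Euler's identity. We move the packing by means of a $\Q$-linear functional, a device borrowed from the well-known proof of Dehn's theorem on tiling rectangles by squares \cite{Deh,Ma}.

Section 2 translates the theorems into statements about polytopes. That translation is known, but we prove it from the standard facts of toric geometry so that no lemma of \cite{PS} is assumed. Section 3 contains the new argument.

\section{Reduction to Convex Geometry}

A \emph{symplectic-toric manifold} is a compact connected symplectic manifold $(M^{2n},\sigma)$ with an effective Hamiltonian action $\psi$ of $\T^n$. Its momentum map is denoted by $\mu\colon M\to\R^n$. We normalize momentum maps so that the rotation action on the open ball $\mathbb B_r\subset\mathbb C^n$ has momentum map
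\[
m(z)=(|z_1|^2,\dots,|z_n|^2).
\]
Two symplectic-toric manifolds are \emph{equivalent} if they become equivariantly symplectomorphic after one of the forms is multiplied by a positive constant and one of the actions is composed with an automorphism of $\T^n$.

\begin{definition}\label{packing}
An \emph{equivariant ball} in $M$ is the image of a symplectic embedding $f\colon\mathbb B_r\to M$ such that $f(\theta\cdot z)=\Lambda(\theta)\cdot f(z)$ for some $\Lambda\in\Aut(\T^n)$. A \emph{toric ball packing} is a disjoint union of equivariant balls. Its \emph{density} is its volume divided by that of $M$, both measured by $\sigma^n$. The supremum of these densities is $\Omega(M)$.
\end{definition}

We write an $n$-dimensional polytope with facets $G_1,\dots,G_F$ as
\[
\Delta=\Delta_\lambda=\{y\in\R^n\mid h_i(y)\ge0,\ 1\le i\le F\},\qquad h_i(y)=\langle y,u_i\rangle+\lambda_i,
\]
where $h_i$ vanishes on $G_i$. It is \emph{Delzant} if every vertex lies on exactly $n$ facets, and the normals $u_i$ of these facets form a basis of $\Z^n$. Two Delzant polytopes are \emph{equivalent} if they differ by a translation, a positive scaling and an element of $\GL(n,\Z)$. We use the following standard facts; see \cite{De,Gu,Ca}.

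\begin{Theorem}\label{delzant}
Let $M$ be a symplectic-toric manifold and let $\Delta=\mu(M)$.
\begin{enumerate}
\item[(a)] $\Delta$ is Delzant, every Delzant polytope arises in this way, and two manifolds are equivalent exactly when their polytopes are. Manifolds whose polytopes have the same normal fan are equivariantly diffeomorphic.
\item[(b)] The fibers of $\mu$ are the orbits. The fixed points correspond to the vertices, and there are $\chi(M)$ of them. The push-forward of $\sigma^n$ is Lebesgue measure on $\Delta$ times a constant depending only on $n$.
\item[(c)] $M$ is the symplectic quotient $Z/N$ of $\mathbb C^F$, where
\[
Z=\{\zeta\in\mathbb C^F\mid (|\zeta_i|^2)_i=(h_i(y))_i\text{ for some }y\in\Delta\}
\]
and $N$ is the kernel of the map $\T^F\to\T^n$ induced by $e_i\mapsto u_i$. The momentum map is $[\zeta]\mapsto y$.
\end{enumerate}
\end{Theorem}

Accordingly we write $\Omega(\Delta)$ for $\Omega(M)$. The $n$ functions $h_i$ that vanish at a vertex $v$ are integral affine coordinates centered at $v$. Let $g_v$ be their sum. The \emph{length} of an edge $vw$ always means its length in units of its primitive integer direction vector, which is $\ell_{vw}=g_v(w)=g_w(v)$. With $V$ the number of vertices, put
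\[
K(\Delta)=\{x\in\R^V\mid x_v\ge0\text{ for all vertices }v,\ \ x_v+x_w\le\ell_{vw}\text{ for all edges }vw\}.
\]
The next formula is due to Pelayo and Schmidt \cite{PS}, building on \cite{Pe1,Pe2}. The last paragraph of the proof follows their argument.

\begin{lemma}\label{formula}
$\displaystyle\Omega(\Delta)=\frac{1}{n!\vol(\Delta)}\,\max_{x\in K(\Delta)}\sum_v x_v^n$.
\end{lemma}

\begin{proof}
For $s\ge0$ let $\Sigma(v,s)$ be the set where the coordinates centered at $v$ are nonnegative and $g_v<s$. This half-open simplex has volume $s^n/n!$, and it lies in $\Delta$ exactly when no edge at $v$ is shorter than $s$. In that case each of its points is a convex combination of points of $\Delta$ with positive weight on $v$, so
\begin{equation}\label{faces}
\Sigma(v,s)\text{ meets only those faces of $\Delta$ that contain }v.
\end{equation}

We claim that the equivariant balls are the sets $\mu^{-1}(\Sigma(v,r^2))$ with $r>0$ and $\Sigma(v,r^2)\subset\Delta$. Given $f$ as in Definition \ref{packing}, the point $v=\mu(f(0))$ is a vertex. Momentum maps are unique up to translation, so $\mu\circ f=v+Am$ with $A\in\GL(n,\Z)$. The image of $f$ is open and invariant, so by (b) it is the preimage of a neighborhood of $v$ in $\Delta$. Hence the columns of $A$ are the primitive edge vectors at $v$, and that neighborhood is $\Sigma(v,r^2)$.

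Conversely, let $\Sigma(v,r^2)\subset\Delta$. We may assume that $v=0$ and $h_i(y)=y_i$ for $i\le n$. In the model (c), put
\[
f(z)=\Big[z,\sqrt{h_{n+1}(m(z))},\dots,\sqrt{h_F(m(z))}\Big],\qquad z\in\mathbb B_r.
\]
The square roots are positive by \eqref{faces}, so $f$ is smooth. It is equivariant, and it is symplectic because the added coordinates are real. It is injective because an element of $N$ whose last $F-n$ components are $1$ is trivial. Since $\mu\circ f=m$, the claim follows.

By (b), it remains to show that the sets $\Sigma(v,x_v)$ are pairwise disjoint subsets of $\Delta$ exactly when $x\in K(\Delta)$. Necessity is seen on the edges. Suppose $x\in K(\Delta)$. Then $\Sigma(v,x_v)\subset\Delta$, and its complement $\Delta\cap\{g_v\ge x_v\}$ is convex. For $w\ne v$, the vertices of the closure of $\Sigma(w,x_w)$ lie on edges at $w$. They belong to this complement: on the edge $vw$, if there is one, because $x_v+x_w\le\ell_{vw}$, and on the other edges by \eqref{faces}. So $\Sigma(w,x_w)$ lies in the complement too.
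\end{proof}

The role of the hypothesis on $\chi(M)$ is explained by an observation credited in \cite{PS} to Novik. We prove it by the usual Gale diagram argument.

\begin{lemma}\label{count}
If $F\le n+2$, then $V\le\lfloor (n+2)/2\rfloor\cdot\lceil (n+2)/2\rceil$.
\end{lemma}

\begin{proof}
It suffices to show that $V\le k(n+2-k)$ for some integer $k$. For a simplex take $k=1$. If $F=n+2$, the map $(h_1,\dots,h_F)$ identifies $\Delta$ with a set $\{t\in\R_{\ge0}^{n+2}\mid\sum t_i\gamma_i=\gamma\}$, where $\gamma,\gamma_i\in\R^2$. A vertex has exactly two nonzero coordinates $t_i,t_j$, and it is determined by the pair $\{i,j\}$. Thus $\gamma_i,\gamma_j$ are independent and lie strictly on opposite sides of the line $\R\gamma$. Let $k$ be the number of indices $i$ with $\gamma_i$ on one given side.
\end{proof}

By Theorem \ref{delzant} and Lemma \ref{count}, Theorems \ref{contrast} and \ref{main} follow from the next two propositions.

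\begin{prop}\label{contrast prop}
For every $\tau\in(0,1)$ there are uncountably many pairwise inequivalent $n$-dimensional Delzant polytopes with $\Omega=\tau$.
\end{prop}

\begin{prop}\label{main prop}
Let $\Delta_{\lambda^0}$ be a Delzant polytope with $F\ge n+3$ facets, and let $B\subset\R^F$ be a neighborhood of $\lambda^0$. There is a nonempty open interval $I$ with endpoint $\Omega(\Delta_{\lambda^0})$ such that, for each $\tau\in I$, uncountably many pairwise inequivalent polytopes $\Delta_\lambda$ with $\lambda\in B$ have the normal fan of $\Delta_{\lambda^0}$ and satisfy $\Omega=\tau$.
\end{prop}

\section{Proofs of Propositions \ref{key}, \ref{contrast prop}, and \ref{main prop}}

Fix the normals $u_i$ of a Delzant polytope, and let $C\subset\R^F$ be the open convex cone of those $\lambda$ for which $\Delta_\lambda$ has the same normal fan. Write $\Omega(\lambda)=\Omega(\Delta_\lambda)$ and $\partial_i=\partial/\partial\lambda_i$. We need three simple facts about $C$.

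\begin{enumerate}
\item[(i)] \emph{Each $\ell_{vw}$ is a linear form in $\lambda$ with integer coefficients.} The coordinates of a vertex are such forms, because they solve a unimodular system $\langle y,u_i\rangle=-\lambda_i$, and $\ell_{vw}=g_v(w)$.

\item[(ii)] \emph{$W(\lambda)=n!\vol(\Delta_\lambda)$ is a homogeneous polynomial of degree $n$. For $i\ne j$, the derivative $\partial_j\partial_iW$ is positive if $G_i$ meets $G_j$, and zero otherwise.} This is classical (see \cite{Ti}). The simplices of the barycentric subdivision have vertices linear in $\lambda$, which gives the first assertion. Pushing out a facet increases volume at a rate proportional to the volume of that facet. Applied to $\Delta_\lambda$ and then to $G_i$, this shows that $\partial_j\partial_iW$ is a positive multiple of the $(n-2)$-dimensional volume of $G_i\cap G_j$, where a point has volume one. In a simple polytope this intersection is empty or has dimension $n-2$.

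\item[(iii)] \emph{$\Omega$ is continuous.} If $\rho$ is the least of the ratios $\ell_{vw}(\lambda')/\ell_{vw}(\lambda)$, then $\rho K(\Delta_\lambda)\subset K(\Delta_{\lambda'})$. So $(\Omega W)(\lambda')\ge\rho^n(\Omega W)(\lambda)$ by Lemma \ref{formula}. The same holds with $\lambda$ and $\lambda'$ exchanged, and all the ratios tend to $1$ as $\lambda'\to\lambda$.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{key}]
Let $pq$ be a longest edge of $\Delta=\Delta_\lambda$ and let $L$ be its length. Number the facets so that $G_1$ is the one containing $q$ but not $p$. Then $h_1(p)=L$. Put $\Delta(t)=\Delta_{\lambda+te_1}$ and $W(t)=n!\vol(\Delta(t))$. Primes denote derivatives at $t=0$.

\medskip\noindent\emph{Step 1: the total volume.} We show that
\begin{equation}\label{W}
L\,W''<(n-1)\,W'.
\end{equation}
Translating $p$ to the origin does not affect volumes, and it replaces each $\lambda_j$ by $h_j(p)\ge0$. So Euler's identity for the homogeneous polynomial $\partial_1W$ reads
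\[
(n-1)\,W'=L\,W''+\sum_{j\ne1}h_j(p)\,\partial_j\partial_1W .
\]
By (ii), this gives \eqref{W} provided that some $G_j$ with $j\neq1$ meets $G_1$ and misses $p$. Suppose there is none. Then each vertex of $G_1$ lies on $n-1$ facets through $p$, so it is a neighbor of $p$. Since $G_1$ has at least $n$ vertices, all $n$ edges at $p$ end on $G_1$. Hence the facets through $p$, together with $G_1$, cut out the simplex spanned by $p$ and its neighbors. This simplex both contains $\Delta$ and is contained in it, contrary to hypothesis.

\medskip\noindent\emph{Step 2: moving a maximal packing.} Let $x\in K(\Delta)$ maximize $\sum x_v^n$, and call an edge $vw$ \emph{tight} if $x_v+x_w=\ell_{vw}$. Because the $\lambda_i$ are independent over $\Q$, there is a $\Q$-linear functional $\varphi$ on the rational span of the numbers $\lambda_i$ and $x_v$ with
\[
\varphi(\lambda_1)=1,\qquad\varphi(\lambda_j)=0\quad(j\ne1).
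\]
Put $a_v=\varphi(x_v)$ and $d_{vw}=\varphi(\ell_{vw})$. By (i), $d_{vw}$ is an integer, and the edges of $\Delta(t)$ have lengths $\ell_{vw}+td_{vw}$. By linearity,
\[
a_v=0\ \text{ if }x_v=0,\qquad a_v+a_w=d_{vw}\ \text{ if $vw$ is tight}.
\]
The remaining constraints on $x$ are strict, so $x+ta\in K(\Delta(t))$ for all small $t$ of either sign. By Lemma \ref{formula},
\begin{equation}\label{lower}
Q(t):=\sum_v(x_v+ta_v)^n\le\Omega(\Delta(t))\,W(t),\qquad\text{with equality at }t=0.
\end{equation}

\medskip\noindent\emph{Step 3: the packed volume.} We show that
\begin{equation}\label{Q}
L\,Q''\ge(n-1)\,Q'.
\end{equation}
Put $b_v=a_v^2/x_v$ if $x_v>0$ and $b_v=0$ otherwise, so that $a_v^2=x_vb_v$ in both cases. On a tight edge, the integrality of $d_{vw}$, the Cauchy--Schwarz inequality and the choice of $L$ give, in turn,
\[
a_v+a_w\le(a_v+a_w)^2\le(x_v+x_w)(b_v+b_w)\le L\,(b_v+b_w).
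\]
Also $a_v-Lb_v=0$ wherever $x_v=0$. Hence $x+s(a-Lb)$ lies in $K(\Delta)$ for small $s>0$. As $x$ is a maximizer,
\[
0\ge n\sum_vx_v^{n-1}(a_v-Lb_v)=Q'-\frac{L}{n-1}\,Q'',
\]
which is \eqref{Q}.

\medskip
Now let $\delta=\Omega(\Delta)>0$, and suppose that $\Omega(\Delta(t))\le\delta$ for all small $t$. By \eqref{lower}, $Q-\delta W$ has a local maximum at $0$, so $Q'=\delta W'$ and $Q''\le\delta W''$. Then \eqref{Q} and \eqref{W} give
\[
(n-1)\,Q'\le L\,Q''\le\delta L\,W''<(n-1)\,\delta W'=(n-1)\,Q',
\]
a contradiction.
\end{proof}

To count equivalence classes, we first remove translations and scalings. Renumber the facets so that $G_1,\dots,G_n$ meet at a vertex, fix $\kappa>0$, and let
\[
S=\{\lambda\in C\mid\lambda_1=\dots=\lambda_n=0,\ \lambda_{n+1}=\kappa\}.
\]
This slice has dimension $F-n-1$. Each $\Delta_\lambda$ with $\lambda\in C$ is carried by a translation and a positive scaling to exactly one polytope of $S$: move the chosen vertex to the origin, and rescale. This defines a continuous retraction $\pi\colon C\to S$ with $\Omega\circ\pi=\Omega$.

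\begin{lemma}\label{paths}
Let $F\ge n+3$, let $U$ be a convex open subset of $S$, and let $\lambda,\lambda'\in U$. If $\Omega(\lambda)<\tau<\Omega(\lambda')$, then $U$ contains uncountably many pairwise inequivalent polytopes with $\Omega=\tau$.
\end{lemma}

\begin{proof}
Since $\dim U\ge2$, there is a short segment in $U$ that crosses $[\lambda,\lambda']$ perpendicularly at its midpoint. The two-piece broken lines from $\lambda$ to $\lambda'$ with corner on this segment are disjoint apart from their ends. By (iii), each contains a point where $\Omega=\tau$, so there are uncountably many such points. An equivalence class meets $S$ in at most one point for each element of the countable group $\GL(n,\Z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main prop}]
After a translation and a choice of $\kappa$ we have $\lambda^0\in S$. Let $U\subset B\cap S$ be an open ball of $S$ around $\lambda^0$. The nonempty open set $\pi^{-1}(U)\subset\R^F$ is not covered by the countably many rational hyperplanes, so it contains a point whose coordinates are independent over $\Q$. By Proposition \ref{key}, $\Omega$ is not constant on $\pi^{-1}(U)$, and hence not on $U$. Choose $\lambda\in U$ with $\Omega(\lambda)\ne\Omega(\lambda^0)$. By Lemma \ref{paths}, we can take for $I$ the open interval between these two values.
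\end{proof}

The remaining proposition does not need Proposition \ref{key}. We use the twice truncated simplex, an example credited in \cite{PS} to Novik.

\begin{proof}[Proof of Proposition \ref{contrast prop}]
For $(\alpha,\beta)$ in the open triangle $\alpha,\beta<1<\alpha+\beta$, consider
\[
\{y\in\R^n_{\ge0}\mid y_1+\dots+y_n\le1,\ y_1\le\alpha,\ y_2\le\beta\}.
\]
This is the standard simplex with two disjoint corners cut off. These polytopes are Delzant with a common fan, $n+3$ facets and $3n-1$ vertices, and they form a set $U$ as in Lemma \ref{paths}. So it suffices to see that $\Omega$ comes arbitrarily close to $1$ and to $0$ on $U$. Note that
\[
\alpha-\alpha^n\le W=1-(1-\alpha)^n-(1-\beta)^n\le1 .
\]
A single simplex at the origin gives $\Omega\ge\min(\alpha,\beta)^n$, which tends to $1$ as $\alpha,\beta\to1$. On the other hand, each vertex lies on an edge along which $y_1$ is not constant, and such an edge has length at most $\alpha$. So every $x_v$ in Lemma \ref{formula} is at most $\alpha$, and $\Omega\le(3n-1)\,\alpha^n/(\alpha-\alpha^n)$. This tends to $0$ as $\alpha\to0$.
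\end{proof}

\begin{remark}
Lemma 3.2 of \cite{PS} asserts that $\Omega^{1/n}$ is convex along short segments. We neither use nor prove this. Its derivation there relies on the quotient of a convex function by a positive concave function being convex, which fails for $t/(1+t)$ on $[0,1]$. The non-constancy needed in \cite{PS} survives this slip, since a convex function cannot be a positive multiple of a strictly concave one.
\end{remark}

Proposition \ref{key} confines the local maxima of $\Omega$ on $C$ to rational hyperplanes, unless the polytopes are simplices. This suggests the following.

\medskip\noindent\textbf{Question.} Which Delzant polytopes are local maxima of $\Omega$ among the polytopes with the same normal fan?

\begin{thebibliography}{McPo}

\bibitem[Bi]{Bi} P. Biran, A stability property of symplectic packing, \emph{Invent. Math.} 136 (1999), 123--155.

\bibitem[Ca]{Ca} A. Cannas da Silva, \emph{Lectures on Symplectic Geometry}, Lecture Notes in Math. 1764, Springer, 2001.

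\bibitem[Deh]{Deh} M. Dehn, \"Uber Zerlegung von Rechtecken in Rechtecke, \emph{Math. Ann.} 57 (1903), 314--332.

\bibitem[Del]{De} T. Delzant, Hamiltoniens p\'eriodiques et images convexes de l'application moment, \emph{Bull. Soc. Math. France} 116 (1988), 315--339.

\bibitem[Du+]{Du} Y. Du, G. Kosmacher, Y. Liu, J. Massman, J. Palmer, T. Thieme, J. Wu and Z. Zhang, Packing densities of Delzant and semitoric polygons, \emph{SIGMA} 19 (2023), 081.

\bibitem[FPP]{FPP} A. Figalli, J. Palmer and \'A. Pelayo, Symplectic $G$-capacities and integrable systems, arXiv:1511.04499.

\bibitem[FP]{FP} A. Figalli and \'A. Pelayo, On the density function on moduli spaces of toric $4$-manifolds, \emph{Adv. Geom.} 16 (2016); arXiv:1408.1462.

\bibitem[Gr]{Gr} M. Gromov, Pseudo holomorphic curves in symplectic manifolds, \emph{Invent. Math.} 82 (1985), 307--347.

\bibitem[Gu]{Gu} V. Guillemin, \emph{Moment Maps and Combinatorial Invariants of Hamiltonian $T^n$-spaces}, Progress in Math. 122, Birkh\"auser, 1994.

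\bibitem[Ma]{Ma} J. Matou\v{s}ek, \emph{Thirty-three Miniatures: Mathematical and Algorithmic Applications of Linear Algebra}, Amer. Math. Soc., 2010.

\bibitem[McPo]{McPo} D. McDuff and L. Polterovich, Symplectic packings and algebraic geometry, \emph{Invent. Math.} 115 (1994), 405--434.

\bibitem[Pe1]{Pe1} \'A. Pelayo, Topology of spaces of equivariant symplectic embeddings, \emph{Proc. Amer. Math. Soc.} 135 (2007), 277--288.

\bibitem[Pe2]{Pe2} \'A. Pelayo, Toric symplectic ball packing, \emph{Topology Appl.} 153 (2006), 3633--3644.

\bibitem[PS]{PS} \'A. Pelayo and B. Schmidt, Maximal ball packings of symplectic-toric manifolds, \emph{Int. Math. Res. Not.} (2008). Our references are to the version arXiv:0704.1036.

\bibitem[Ti]{Ti} V. A. Timorin, An analogue of the Hodge--Riemann relations for simple convex polytopes, \emph{Russian Math. Surveys} 54 (1999), 381--426.

\end{thebibliography}

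\end{document}
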